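# Sharp clustering and a Ruelle bound for random complex zeroes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov and Sodin proved that the correlation functions of the zeroes of the Gaussian entire function nearly factor over two distant groups of points. We determine the worst-case error for all group sizes $m,n$ and all distances $d$, up to a fixed power of $m+n$. Factorization sets in at $d=\sqrt m+\sqrt n$. For fixed $m,n$ we find the exact asymptotics of the error as $d\to\infty$. We also prove that the $k$-point function never exceeds $10^k$.

## 1. Introduction

Let $F(z)=\sum_{j\ge0}\zeta_jz^j/\sqrt{j!}$, where the $\zeta_j$ are independent standard complex Gaussians. For a set $Z$ of $k$ points, let $\rho(Z)$ be the $k$-point function of the zeroes of $F$ with respect to area. It is invariant under isometries of the plane. For $m,n\ge1$, $k=m+n$ and $d>0$, put

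$$R(X,Y)=\frac{\rho(X\cup Y)}{\rho(X)\rho(Y)},\qquad 
\delta_{m,n}(d)=\sup\big\{|R(X,Y)-1|:\ |X|=m,\ |Y|=n,\ \operatorname{dist}(X,Y)\ge d\big\}.$$

### Previous results

Nazarov and Sodin [NS, Theorems 1.2 and 1.3] proved that

$$\delta_{m,n}(d)\le C_k\,e^{-\frac12(d-\Delta_k)^2}\qquad(d\ge2\Delta_k),\tag{1}$$

$$C_k^{-1}\le \rho(Z)\Big/\prod_{i<j}\min(1,|z_i-z_j|^2)\le C_k .\tag{2}$$

Their constants come from a compactness argument and are not explicit.

For $m=n=1$, Hannay's formula [H] gives the error $\sim d^4e^{-d^2}$. Bleher, Shiffman and Zelditch [BSZ] proved decay estimates for all $k$, with constants depending on $k$ and on the minimal spacing of the points.

Later work extends clustering to other Gaussian ensembles [AL, MY] and to cumulant densities [G, AGLS]. The last two papers exploit the cancellation of terms linear in the covariance, as we do below. All these works keep $k$ fixed. To my knowledge, (1) and (2) remain the best stated bounds for arbitrary configurations of zeroes of $F$. They are used in this form in the 2026 papers [FY, ZG].

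### New results

Let $d_*=\sqrt m+\sqrt n$. Define $\Phi(d)=0$ for $d\le d_*$, and

$$\Phi(d)=\Phi_{m,n}(d)=\int_{d_*^2}^{d^2}\frac{\sqrt{(t-m-n)^2-4mn}}{t}\,dt\qquad(d\ge d_*).$$

**Theorem 1.** *For all $m,n\ge1$ and $d>0$,*

$$e^{-23}\,e^{-\Phi(d)}\ \le\ \min\{1,\delta_{m,n}(d)\}\ \le\ 600\,k^{11}\,e^{-\Phi(d)}.$$

The numerical constants and the exponent 11 are not optimized. We will see that, for $d\ge d_*$,

$$\Phi(d)\ge(d-d_*)^2,\qquad e^{-\Phi(d)}\le\Big(\frac{ed^2}{m}\Big)^m\Big(\frac{ed^2}{n}\Big)^ne^{-d^2}.\tag{3}$$

So the exponent in (1) is doubled and the constant becomes polynomial in $k$. The threshold is also located: $\delta_{m,n}(d)\to0$ as $k\to\infty$ if $d\ge d_*+4\sqrt{\log k}$, whereas $\delta_{m,n}(d)$ is bounded away from zero for $d\le d_*$.

**Theorem 2.** *For fixed $m,n\ge1$, as $d\to\infty$,*

$$\delta_{m,n}(d)\sim\frac{d^{2(m+n)}\,e^{-d^2}}{(m-1)!\,(n-1)!}.$$

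**Theorem 3.** *For every $Z=\{z_1,\dots,z_k\}$ and every $t>0$,*

$$e^{-2k^2}\prod_{i<j}\min\Big(1,\frac{|z_i-z_j|^2}{k}\Big)\le\pi^k\rho(Z)\le\Big(\frac{4e^{2t}}{t}\Big)^k\prod_{i<j}\min\Big(1,\frac{|z_i-z_j|^2}{t}\Big).$$

*In particular, $\rho(Z)\le10^k\prod_{i<j}\min(1,|z_i-z_j|^2)\le 10^k$.*

The last inequality is a Ruelle bound. Its order is right: widely separated pairs with $\pi^2\rho>1$ show that $\sup\pi^k\rho$ grows at least exponentially. Taking $t=k$ shows that the best constant in the lower bound of (2) is $\exp(-\frac12k^2\log k+O(k^2))$.

**Corollary 4.** *There is an absolute constant $C$ such that, for all disjoint nonempty finite sets $X,Y$, with $k=|X|+|Y|$ and $d=\operatorname{dist}(X,Y)$,*

$$|\rho(X\cup Y)-\rho(X)\rho(Y)|\le C^k\Big(1+\frac{d^2}k\Big)^ke^{-d^2}\le(2C)^ke^{-d^2/2}.$$

Błaszczyszyn, Yogeshwaran and Yukich [BYY] prove limit theorems for exponentially stabilizing functionals of point processes in their class (A2). This class requires clustering constants $O(k^{ak})$ with $a<1$, and an exponential decay function independent of $k$. For the zeroes of $F$ they obtain results for local $U$-statistics only. Corollary 4 verifies the conditions that (A2) imposes on the point process.

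### Methods

Theorem 1 rests on a sharp estimate for the angle between two spans of reproducing kernels. We obtain it from a weighted Cauchy–Pompeiu formula, in the spirit of Berndtsson and Andersson [BA]. For Theorem 3 we dominate $\rho$ by a two-component Coulomb gas integral and use Onsager's smearing of charges [O].

The function $\Phi$ is also the upper-tail rate function of the largest eigenvalue of an $m\times n$ complex Wishart matrix. Compare [DS] for the Ginibre ensemble. We do not use this fact.

## 2. Preliminaries

### 2.1. The Fock space

Let $f^*(z)=|f(z)|e^{-|z|^2/2}$. Let $\mathcal F$ be the Hilbert space of entire functions with $\|f\|^2=\frac1\pi\int(f^*)^2dA<\infty$. It has orthonormal basis $e_j=z^j/\sqrt{j!}$ and reproducing kernels $K_w(z)=e^{z\bar w}$. Put $\kappa_w=K_w/\|K_w\|$, so that $\kappa_w^*(z)=e^{-|z-w|^2/2}$.

The shifts $T_wf(z)=f(z-w)e^{z\bar w-|w|^2/2}$ are unitary, and they translate both $f^*$ and the zeroes of $f$. Reducing to $w=0$ and comparing Taylor coefficients gives

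$$\|f/(z-w)\|\le\|f\|\qquad\text{if }f(w)=0.\tag{4}$$

For a finite multiset $X$, let $V_X$ be the orthogonal complement of the functions vanishing on $X$ with multiplicity. Let $P_X$ be the orthogonal projection onto $V_X$. For $a\in X$, let $X_a$ be $X$ with one more copy of $a$.

By the Hermite–Genocchi formula, the divided difference at $x_0,\dots,x_j$ is represented by the vector

$$\frac1{j!}\int z^je^{z\bar\xi}\,d\mu(\xi).\tag{5}$$

Here $\mu$ is the law of $\sum t_ix_i$, with $(t_i)$ uniform on the simplex. The successive divided differences give a basis of $V_X$. Hence $P_X$ is norm-continuous in the points of $X$, including at collisions.

We will also use the following fact:

$$\|P_XP_Y\|\le\tfrac12\quad\Longrightarrow\quad P_{X\cup Y}\le2(P_X+P_Y).\tag{6}$$

Indeed, the sum map $S:V_X\oplus V_Y\to V_{X\cup Y}$ is then bijective with $S^*S\ge\frac12$. So $SS^*=P_X+P_Y\ge\frac12$ on $V_{X\cup Y}$.

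### 2.2. The Kac–Rice formula and permanents

For a set $Z$ of $k$ distinct points, the Kac–Rice–Hammersley formula [HKPV, Corollary 3.4.2] reads

$$\rho(Z)=\frac{\operatorname{per}M_Z}{\pi^k\det\Gamma_Z}.\tag{7}$$

Here $\Gamma_Z$ is the Gram matrix of the $K_a$, $a\in Z$. The matrix $M_Z$ is the Gram matrix of the vectors $(1-P_Z)K_a'$, where $K_a'(z)=ze^{z\bar a}$ represents $f\mapsto f'(a)$.

Lieb's inequality [L] says that the permanent of a positive semidefinite block matrix is at least the product of the permanents of its diagonal blocks. It has the following consequence. If $U\ge0$ has unit diagonal, then every square submatrix satisfies

$$|\operatorname{per}U[S,T]|\le\operatorname{per}U.\tag{8}$$

To see this, let $\xi$ be a complex Gaussian vector with covariance $U$. Wick's formula gives $\operatorname{per}U[S,T]=\mathbb E\prod_S\xi_a\prod_T\bar\xi_b$. By Cauchy–Schwarz, its squared modulus is at most $\operatorname{per}U[S,S]\operatorname{per}U[T,T]$. By Lieb's inequality, each factor is at most $\operatorname{per}U$.

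### 2.3. The function $\Phi$

For $d\ge d_*$, define $v\ge0$, $\alpha$ and $\beta$ by

$$d=\sqrt{m+v^2}+\sqrt{n+v^2},\qquad\alpha=v+\sqrt{m+v^2},\qquad\beta=v+\sqrt{n+v^2}.$$

Direct computation gives

$$d=\alpha+\frac n\beta=\beta+\frac m\alpha,\qquad \alpha-\frac m\alpha=\beta-\frac n\beta=2v,\qquad\sqrt{(d^2-k)^2-4mn}=2vd.\tag{9}$$

Thus $\Phi'(d)=4v$. Put $\psi_m(r)=r^2-m-m\log(r^2/m)$. Then

$$\Phi=2vd-m\log\frac{\alpha^2}m-n\log\frac{\beta^2}n=\psi_n(\beta)-\psi_m(m/\alpha).\tag{10}$$

The first equality holds at $v=0$, and both sides have $v$-derivative $4v\,\partial_vd$. The second follows from (9).

Since $0\le\partial_vd\le2$ and $\alpha,\beta\ge2v$, we have

$$(d-d_*)^2\le\Phi\le4v^2\le\min(\alpha^2-m,\ \beta^2-n).\tag{11}$$

Finally, $\Phi(d)-d^2+k\log d^2$ is decreasing for $d\ge d_*$, by the definition of $\Phi$. By (9) and (10), its limit at infinity is $m\log m+n\log n-k$. Together with (11), this proves (3).

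## 3. The angle between two spans of kernels

Define

$$\theta_X(\zeta)=\|(1-P_X)\kappa_\zeta\|=\max\{f^*(\zeta):\ \|f\|\le1,\ f\text{ vanishes on }X\}.$$

**Lemma 5.** *If $X=\{x_1,\dots,x_N\}$ is a multiset and $0<r_i\le|x_i-\zeta|$, then*

$$\theta_X(\zeta)^2\ge\frac1{N!}\prod_{i=1}^Nr_i^2e^{-r_i^2/N}.$$

*Proof.* We may assume $\zeta=0$. The function $(1-z/r)^Ne^{rz}$ is a multiple of $T_re_N$, and its squared norm is $N!\,r^{-2N}e^{r^2}$. The substitution $z\mapsto cz$ with $|c|\le1$ does not increase norms. Taking $c=r_i/x_i$, we see that $g_i=(1-z/x_i)^Ne^{r_i^2z/x_i}$ satisfies $\|g_i\|^2\le N!\,r_i^{-2N}e^{r_i^2}$.

The entire function
$$f=\prod_i(1-z/x_i)\,e^{r_i^2z/(Nx_i)}$$
vanishes on $X$, equals 1 at the origin, and satisfies $|f|=\prod|g_i|^{1/N}$. Hölder's inequality gives $\|f\|\le\prod\|g_i\|^{1/N}$, which is the claim. ∎

**Lemma 6.** *Let $X$ be a multiset of $N\ge 1$ points, let $r>0$, and let $\Omega=\{z:\operatorname{dist}(z,X)<r\}$. For every $g\in\mathcal F$,*

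$$\|P_Xg\|\le\frac{2Nr}{\min_{\partial\Omega}\theta_X}\ \sup_\Omega g^*.$$

*Proof.* For $\zeta\notin X$, put

$$E_\zeta(z)=e^{(z-\zeta)\bar\zeta},\qquad G_\zeta=\frac{(1-P_X)K_\zeta}{\|(1-P_X)K_\zeta\|^2}.$$

Then $G_\zeta$ vanishes on $X$, and $G_\zeta(\zeta)=E_\zeta(\zeta)=1$. Also, $E_\zeta$ is the orthogonal projection of $G_\zeta$ onto $\mathbb CK_\zeta$. By (4),

$$\Big\|\frac{E_\zeta-G_\zeta}{\zeta-z}\Big\|\le\|G_\zeta\|=\frac{e^{-|\zeta|^2/2}}{\theta_X(\zeta)}.\tag{12}$$

The boundary $\partial\Omega$ consists of finitely many circular arcs, of total length at most $2\pi Nr$. For $z\in\Omega$, the Cauchy–Pompeiu formula applied to $\zeta\mapsto g(\zeta)e^{(z-\zeta)\bar\zeta}$ gives

$$g(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{g(\zeta)E_\zeta(z)}{\zeta-z}\,d\zeta+g_1(z),\qquad g_1(z)=\frac1\pi\int_\Omega g(\zeta)e^{z\bar\zeta-|\zeta|^2}dA(\zeta).$$

Define the entire function

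$$g_2(z)=\frac1{2\pi i}\int_{\partial\Omega}g(\zeta)\frac{E_\zeta(z)-G_\zeta(z)}{\zeta-z}\,d\zeta .$$

In $\Omega$ we have
$$g-g_1-g_2=\frac1{2\pi i}\int_{\partial\Omega}\frac{g(\zeta)G_\zeta(z)}{\zeta-z}\,d\zeta,$$
and this vanishes on $X$ with multiplicity. Hence $\|P_Xg\|\le\|g_1\|+\|g_2\|$.

The function $g_1$ is the orthogonal projection of $1_\Omega g$ onto $\mathcal F$, so $\|g_1\|\le\sqrt N\,r\sup_\Omega g^*$. By (12), $\|g_2\|\le Nr\sup_\Omega g^*/\min_{\partial\Omega}\theta_X$. Since $\theta_X\le1$, the lemma follows. ∎

**Proposition 7.** *Let $X,Y$ be multisets with $|X|=m+1$, $|Y|=n+1$ and $\operatorname{dist}(X,Y)\ge d\ge d_*$. Then*

$$\|P_XP_Y\|^2\le120\,k^7e^{-\Phi(d)}.$$

*Proof.* Combine Lemma 6, Lemma 5 with all $r_i=r$, and the bound $m!\le e\sqrt m\,(m/e)^m$. This gives

$$\|P_Xg\|^2\le c_m\,e^{\psi_m(r)}\sup_{\operatorname{dist}(z,X)<r}g^*(z)^2,\qquad c_m=4e(m+1)^{7/2}.\tag{13}$$

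Let $g\in V_Y$ be a unit vector, and let $\operatorname{dist}(z,X)<m/\alpha$. By (9), $\operatorname{dist}(z,Y)\ge\beta$. Apply (13) to $Y$ and $\kappa_z$, with radius $n/\beta\le\beta$:

$$g^*(z)^2\le\|P_Y\kappa_z\|^2\le c_n\exp\big(\psi_n(n/\beta)-(\beta-n/\beta)^2\big)=c_ne^{-\psi_n(\beta)}.$$

Now apply (13) to $X$ and $g$, with radius $m/\alpha$. By (10), $\|P_Xg\|^2\le c_mc_ne^{-\Phi}$. Since $(m+1)(n+1)\le k^2$, we have $c_mc_n\le16e^2k^7\le120k^7$. ∎

## 4. The upper bound in Theorem 1

Let $|X|=m$, $|Y|=n$, $\operatorname{dist}(X,Y)\ge d$, and $Z=X\cup Y$. For $a\in X$, let $u_a$ be a unit vector spanning $V_{X_a}\ominus V_X$. It is a multiple of $(1-P_X)K'_a$. For $b\in Y$, define $u_b\in V_{Y_b}\ominus V_Y$ in the same way.

Let $U$ be the block-diagonal matrix whose two blocks are the Gram matrices of $(u_a)_{a\in X}$ and $(u_b)_{b\in Y}$. Let $W$ be the Gram matrix of the vectors $(1-P_Z)u_a$, $a\in Z$. Thus

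$$W_{ab}=\langle u_a,u_b\rangle-\langle P_Zu_a,P_Zu_b\rangle .$$

The normalizing factors cancel in the ratio $R$. So (7) and the Schur complement formula give

$$R(X,Y)=\frac1D\cdot\frac{\operatorname{per}W}{\operatorname{per}U},\qquad D=\det(1-P_XP_YP_X)\in(0,1].\tag{14}$$

Write $W=U+B$ and expand the permanent:

$$\frac{\operatorname{per}W}{\operatorname{per}U}-1=\sum_{l\ge1}\ \sum_{|S|=|T|=l}\operatorname{per}B[S,T]\ \frac{\operatorname{per}U[S^c,T^c]}{\operatorname{per}U}.\tag{15}$$

The last quotient has modulus at most 1, by (8). Since $U$ is block-diagonal, it vanishes unless $|S\cap X|=|T\cap X|$.

Put $\varepsilon^2=120k^7e^{-\Phi}$ and $\tau=k^4\varepsilon^2$. We must show that $|R-1|\le5\tau$ whenever $\tau\le\frac15$. In that case $d>d_*$ and $\varepsilon<\frac12$.

Apply Proposition 7 to $X_a$ and $Y_b$, for $a\in X$ and $b\in Y$. It bounds each of

$$\|P_XP_Y\|,\qquad\|P_Yu_a\|,\qquad\|P_Xu_b\|,\qquad|\langle u_a,u_b\rangle|$$

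by $\varepsilon$. Since $P_Xu_a=P_Yu_b=0$, (6) gives $\|P_Zu_c\|^2\le2\varepsilon^2$ for every $c\in Z$. So the entries of $B$ have modulus at most $2\varepsilon^2$ in the diagonal blocks, and at most $2\varepsilon$ everywhere.

Only the diagonal blocks contribute to the terms with $l=1$ in (15). These terms total at most $2k^2\varepsilon^2\le\tau/2$. Since $2k^2\varepsilon\le1$, the remaining terms total at most

$$\sum_{l\ge2}\binom kl^2l!\,(2\varepsilon)^l\le\sum_{l\ge2}\frac{(2k^2\varepsilon)^l}{l!}\le4\tau .$$

Also $D\ge1-m\varepsilon^2\ge1-\tau/8$. Therefore

$$1-\tfrac92\tau\le R\le\frac{1+\frac92\tau}{1-\tau/8}\le1+5\tau.\qquad∎$$

## 5. The lower bounds in Theorems 1 and 2

We let each group collapse to a point. Assume first that $d>d_*$.

**Step 1: matrix elements of the shift.** Put $f_j=(-1)^jT_de_j$. Then

$$h_{ij}:=\langle f_j,e_i\rangle=\frac{e^{-d^2/2}H_{ij}}{\sqrt{i!\,j!}},\qquad H_{ij}=\partial_z^i\big[(d-z)^je^{dz}\big]_{z=0}.$$

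Here $H_{ij}$ is a monic polynomial in $d$ of degree $i+j$, with $H_{i0}=d^i$. It satisfies

$$H_{i+1,j}=dH_{ij}-jH_{i,j-1},\qquad H_{i,j+1}=dH_{ij}-iH_{i-1,j}.$$

Since $d-n/\beta=\alpha$ and $d-m/\alpha=\beta$, induction on $i+j$ gives

$$H_{ij}>0,\qquad H_{i+1,j}\ge\alpha H_{ij},\qquad H_{i,j+1}\ge\beta H_{ij}\qquad(i\le m,\ j\le n).\tag{16}$$

Put $\omega=h_{mn}^2$. Then (16) implies

$$h_{ij}^2\le\omega\,(m/\alpha^2)^{m-i}(n/\beta^2)^{n-j}\qquad(i\le m,\ j\le n).\tag{17}$$

**Step 2: a lower bound for $\omega$.** We claim that

$$e^{-\Phi}\le e^2\sqrt{mn}\ \omega.\tag{18}$$

Keep $m$ and $d$ fixed, and replace $n$ by a real $t\in[0,n]$ in §2.3. Write $\beta(t)$ and $\Phi_t$ for the resulting quantities. As $t$ increases, $v$ decreases. Hence so do $\alpha$ and $\beta=d-m/\alpha$.

By (10), $\Phi_t$ is the value of $\psi_t(d-r)-\psi_m(r)$ at $r=m/\alpha$. By (9), this is a critical point in $r$. It follows that $\partial_t\Phi_t=-\log(\beta(t)^2/t)$. Also $\Phi_0=\psi_m(d)$. Integrating in $t$,

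$$e^{-\Phi}=(e/m)^m(e/n)^n\,e^{-d^2}\,d^{2m}\exp\int_0^n\log\beta(t)^2\,dt .$$

Now use (16) with $n$ replaced by $j$. It gives $H_{m,j+1}\ge\beta(j)H_{mj}$ for $0\le j<n$. Since $\beta(t)$ decreases,

$$d^{2m}\exp\int_0^n\log\beta(t)^2\,dt\le d^{2m}\prod_{j<n}\beta(j)^2\le H_{mn}^2 .$$

The bound $j!\le e\sqrt j\,(j/e)^j$ now yields (18).

**Step 3: collapse.** Let $X\subset(-\infty,0]$ tend to $0$, and let $Y\subset[d,\infty)$ tend to $d$. By §2.1, $P_X$ tends to the projection $P$ onto $\operatorname{span}(e_i)_{i<m}$, and $P_Y$ tends to the projection $Q$ onto $\operatorname{span}(f_j)_{j<n}$. Likewise $P_Z$ tends to the projection $\Pi$ onto the sum of these spaces. With suitable phases, $u_a\to e_m$ for $a\in X$ and $u_b\to f_n$ for $b\in Y$.

So $\operatorname{per}U\to m!\,n!$. The blocks of $W$ tend to constant matrices, with entries $p$ and $q$ on the diagonal blocks and $\gamma,\bar\gamma$ off them, where

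$$p=1-\|\Pi e_m\|^2,\qquad q=1-\|\Pi f_n\|^2,\qquad\gamma=\langle e_m,f_n\rangle-\langle\Pi e_m,\Pi f_n\rangle .$$

Exactly $m!\,n!\binom ml\binom nl$ permutations of $Z$ send $l$ points of $X$ into $Y$. Hence (14) gives

$$1+\delta_{m,n}(d)\ge\sum_{l=0}^{\min(m,n)}\binom ml\binom nl p^{m-l}q^{n-l}|\gamma|^{2l}\ge p^mq^n\big(1+mn|\gamma|^2\big).$$

Put $s=s(d)=mn\,\omega$, and suppose that $\Phi\ge20$ and $s\le1$. Summing the geometric series in (17) and using (11), we get

$$\|Qe_m\|^2\le\frac{n\omega}\Phi,\qquad\|Pf_n\|^2\le\frac{m\omega}\Phi,\qquad\|PQ\|^2\le\frac s{\Phi^2}.$$

By (6), $\|\Pi e_m\|^2\le2n\omega/\Phi$ and $\|\Pi f_n\|^2\le2m\omega/\Phi$. Thus $p^mq^n\ge1-4s/\Phi$ and $|\gamma|\ge(1-2/\Phi)\sqrt\omega$. Consequently

$$1+\delta_{m,n}(d)\ge\Big(1-\frac{4s}\Phi\Big)\Big(1+\Big(1-\frac2\Phi\Big)^2s\Big)\ge1+0.4\,s.\tag{19}$$

**Step 4: conclusion.** Suppose $\Phi(d)\ge20$. If $s(d)\le1$, then (18) and (19) give $\delta_{m,n}(d)\ge e^{-3}e^{-\Phi(d)}$.

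If $s(d)>1$, choose $d'>d$ with $s(d')=1$. This is possible because $s$ is continuous and tends to 0. Then $\delta_{m,n}(d)\ge\delta_{m,n}(d')\ge0.4$.

For every $d>0$ with $\Phi(d)<20$, compare with the point where $\Phi=20$. Since $\delta_{m,n}$ is nonincreasing, $\delta_{m,n}(d)\ge e^{-23}$. This completes the proof of Theorem 1. ∎

For fixed $m,n$ and $d\to\infty$, the first inequality in (19) gives $\delta_{m,n}(d)\ge(1-o(1))s$. Since $H_{mn}\sim d^k$, this is the lower bound in Theorem 2.

## 6. The upper bound in Theorem 2

In this section constants may depend on $m,n$. Put $\lambda=d^ke^{-d^2/2}$, which is eventually decreasing in $d$. It suffices to consider a sequence of pairs with $\operatorname{dist}(X,Y)=d\to\infty$. After an isometry, $0\in X$ and $d\in Y$.

Let $X'$ be $X$ or some $X_a$, and let $Y'$ be $Y$ or some $Y_b$. Repeat the proof of Proposition 7, using Lemmas 5 and 6 with both radii equal to $1/d$. This gives

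$$\|P_{X'}P_{Y'}\|=O\big(d^{|X'|+|Y'|-2}e^{-d^2/2}\big).\tag{20}$$

Suppose that $X$ or $Y$ has diameter at least a fixed $\eta>0$. Then, for each $\zeta$, one of the corresponding radii $r_i$ in Lemma 5 can be taken to be $\eta/2$. In that case (20) improves by a factor $O_\eta(1/d)$.

By (20) and (6), $D=1-o(\lambda^2)$. The entries of $B$ are $o(\lambda^2)$ in the diagonal blocks. In the other blocks they equal $\langle u_a,u_b\rangle+o(\lambda)=O(\lambda)$. So (14) and (15) reduce to

$$R-1=\sum_{a,a'\in X}\ \sum_{b,b'\in Y}B_{ab'}B_{ba'}\frac{\operatorname{per}U[\{a,b\}^c,\{a',b'\}^c]}{\operatorname{per}U}+o(\lambda^2).\tag{21}$$

Along a subsequence on which one of the diameters stays bounded below, the improved form of (20) gives $R-1=o(\lambda^2)$.

We may therefore assume that the larger diameter, now denoted $\eta$, tends to 0. With suitable phases, both blocks of $U$ tend to all-ones matrices. The quotients in (21) then tend to $1/(mn)$, and

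$$|R-1|\le mn\max_{a\in X,\,b\in Y}|\langle u_a,u_b\rangle|^2+o(\lambda^2).\tag{22}$$

By (5), the spaces $V_{X_a}$ and $V_{Y_b}$ contain vectors

$$g_a=\int e_m(z)e^{z\bar\xi}\,d\mu(\xi),\qquad g_b=T_d\int e_n(z)e^{z\bar w}\,d\mu'(w),$$

where $\mu$ and $\mu'$ are probability measures on the convex hulls of $X$ and $Y-d$. Since $\eta\to0$, up to phases we have

$$u_a=(1+o(1))(1-P_X)g_a,\qquad u_b=(1+o(1))(1-P_Y)g_b.$$

By (20), removing the projections changes the inner product by $O(\lambda/d)$. Moreover, $\sqrt{m!\,n!}\,\langle g_b,g_a\rangle$ is an average of the quantities

$$\partial_z^m\Big[(z-d)^ne^{(z-d)\bar w+dz-d^2/2}\Big]_{z=\xi}=\big((-1)^n+o(1)\big)\,\lambda\,e^{d(\xi-\bar w)}.$$

Each $x\in X$ satisfies $|x-d|\ge d$ and $|x|\le\eta$, so $2d\operatorname{Re}x\le\eta^2$. By convexity, $2d\operatorname{Re}\xi\le\eta^2$. In the same way, $-2d\operatorname{Re}w\le\eta^2$. Hence $|e^{d(\xi-\bar w)}|\le e^{\eta^2}$, and

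$$|\langle u_a,u_b\rangle|\le(1+o(1))\frac{\lambda}{\sqrt{m!\,n!}}.$$

Substituting this into (22) proves Theorem 2. ∎

## 7. Proofs of Theorem 3 and Corollary 4

The upper bound follows from a deterministic inequality.

**Lemma 8.** *If $f\in\mathcal F$ vanishes on $Z=\{z_1,\dots,z_k\}$, then for every $t>0$,*

$$\frac{\prod_i|f'(z_i)|^2}{\det\Gamma_Z}\le\frac{\|f\|^{2k}}{k!}\Big(\frac{e^{2t}}t\Big)^k\prod_{i<j}\min\Big(1,\frac{|z_i-z_j|^2}t\Big).$$

*Proof.* Let $g_i=f/(z-z_i)\in\mathcal F$. The matrix $(\langle g_i,K_{z_j}\rangle)$ is diagonal, with entries $f'(z_i)$. Cauchy–Schwarz in $\bigwedge^k\mathcal F$, followed by Andréief's identity, gives

$$\frac{\prod|f'(z_i)|^2}{\det\Gamma_Z}\le\det(\langle g_i,g_j\rangle)=\frac1{k!}\int_{\mathbb C^k}J(w)\prod_jf^*(w_j)^2\,\frac{dA(w_j)}\pi,\tag{23}$$

where $J(w)=\big|\det\big(\frac1{w_j-z_i}\big)\big|^2$.

Give the points $z_i$ charge $+1$ and the points $w_j$ charge $-1$. List all $2k$ points as $p_a$, with charges $q_a$. By Cauchy's determinant formula,

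$$\log J=\sum_{a<b}q_aq_b\log|p_a-p_b|^2 .$$

Let $\sigma$ be the uniform probability measure on the circle $|z|^2=t$. Put

$$\nu=\sigma*\sigma,\qquad L=\nu*\log|\cdot|^2,\qquad\varphi=L-\log|\cdot|^2.$$

The function $\sigma*\log|\cdot|^2=\log\max(t,|\cdot|^2)$ is subharmonic. Hence $L(0)=\log t$ and $\varphi(z)\ge\log^+(t/|z|^2)\ge0$.

A compactly supported signed measure of total mass zero, whose positive and negative parts have finite logarithmic energy, has nonnegative energy [ST, Lemma I.1.8]. Apply this to $\sum_aq_a\,\delta_{p_a}*\sigma$. We get $\sum_{a,b}q_aq_bL(p_a-p_b)\le0$, that is,

$$\sum_{a<b}q_aq_bL(p_a-p_b)\le-k\log t.$$

Now write $\log|\cdot|^2=L-\varphi$ and discard the nonpositive terms $-\varphi(w_i-w_j)$. This yields

$$J(w)\le t^{-k}\prod_{i<j}\min\Big(1,\frac{|z_i-z_j|^2}t\Big)\prod_j\exp\sum_i\varphi(w_j-z_i).\tag{24}$$

The zeroes of $f$ absorb the last product. Write $f=g\prod_i(z-z_i)$. Since $\log|g|$ is subharmonic and $\nu$ is radial,

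$$\log|f(w)|^2+\sum_i\varphi(w-z_i)=\log|g(w)|^2+\sum_iL(w-z_i)\le(\nu*\log|f|^2)(w).$$

We have $\nu*|\cdot|^2=|\cdot|^2+2t$. So Jensen's inequality gives

$$f^*(w)^2\exp\sum_i\varphi(w-z_i)\le e^{2t}\,\big(\nu*(f^*)^2\big)(w).$$

The integral of the right side against $dA/\pi$ is $e^{2t}\|f\|^2$. Inserting (24) into (23) now proves the lemma. ∎

**Upper bound in Theorem 3.** Let $f$ be a standard complex Gaussian vector in the $k$-dimensional span of the vectors $(1-P_Z)K'_{z_i}$. Then $f$ vanishes on $Z$, and Wick's formula gives $\mathbb E\prod|f'(z_i)|^2=\operatorname{per}M_Z$. Also

$$\mathbb E\|f\|^{2k}=\frac{(2k-1)!}{(k-1)!}\le4^kk!.$$

Take expectations in Lemma 8 and use (7). For the last assertion of the theorem, take $t=1$ and note that $4e^2/\pi<10$.

**Lower bound in Theorem 3.** Put $s_{ij}=\min(1,|z_i-z_j|^2/k)$. Apply Lemma 5 with $r_j=\min(|\zeta-z_j|,\sqrt k)$, and use $k!\le k^{k-1}$. This gives

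$$(M_Z)_{ii}=e^{|z_i|^2}\lim_{\zeta\to z_i}\frac{\theta_Z(\zeta)^2}{|\zeta-z_i|^2}\ge e^{|z_i|^2-k}\prod_{j\ne i}s_{ij}.$$

By Lieb's inequality, $\operatorname{per}M_Z\ge\prod_i(M_Z)_{ii}$.

Next, Gram–Schmidt gives
$$\det\Gamma_Z=\prod_ie^{|z_i|^2}\theta_{\{z_1,\dots,z_{i-1}\}}(z_i)^2.$$
To bound the $i$-th factor, shift so that $z_i=0$, and let $f$ vanish at $z_1,\dots,z_{i-1}$. By Jensen's formula, the mean of $|f|^2$ over any circle $|z|=r\ge\sqrt k$ is at least $|f(0)|^2/\prod_{j<i}s_{ij}$. These circles carry Gaussian mass $e^{-k}$. Hence

$$\theta_{\{z_1,\dots,z_{i-1}\}}(z_i)^2\le e^k\prod_{j<i}s_{ij}.$$

Substituting both bounds into (7) gives $\pi^k\rho(Z)\ge e^{-2k^2}\prod_{i<j}s_{ij}$. ∎

**Proof of Corollary 4.** By Theorem 3, both $\rho(X\cup Y)$ and $\rho(X)\rho(Y)$ lie in $[0,10^k]$. By Theorem 1, their difference is therefore at most

$$10^k\min\{1,\delta_{m,n}(d)\}\le600\,k^{11}10^ke^{-\Phi(d)}.$$

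If $d\ge d_*$, then (3) and $m^mn^n\ge(k/2)^k$ give $e^{-\Phi}\le(2ed^2/k)^ke^{-d^2}$. If $d<d_*$, then $d^2\le2k$, so $e^{-\Phi}=1\le e^{2k}e^{-d^2}$. This proves the first inequality. The second follows from $1+x\le2e^{x/2}$. ∎

## References

[AGLS] M. Ancona, L. Gass, T. Letendre, M. Stecconi, *Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems*, arXiv:2501.10226.

[AL] M. Ancona, T. Letendre, *Zeros of smooth stationary Gaussian processes*, arXiv:2007.03240.

[BA] B. Berndtsson, M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982).

[BSZ] P. Bleher, B. Shiffman, S. Zelditch, *Universality and scaling of correlations between zeros on complex manifolds*, Invent. Math. 142 (2000).

[BYY] B. Błaszczyszyn, D. Yogeshwaran, J. E. Yukich, *Limit theory for geometric statistics of point processes having fast decay of correlations*, Ann. Probab. 47 (2019); arXiv:1606.03988.

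[DS] A. Deaño, N. Simm, *Characteristic polynomials of complex random matrices and Painlevé transcendents*, arXiv:1909.06334.

[FY] R. Feng, D. Yao, *Smallest distances between zeros of Gaussian analytic functions*, arXiv:2604.26316.

[G] L. Gass, *Cumulants asymptotics for the zeros counting measure of real Gaussian processes*, arXiv:2112.08247.

[H] J. H. Hannay, *Chaotic analytic zero points: exact statistics for those of a random spin state*, J. Phys. A 29 (1996).

[HKPV] J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, *Zeros of Gaussian Analytic Functions and Determinantal Point Processes*, AMS, 2009.

[L] E. H. Lieb, *Proofs of some conjectures on permanents*, J. Math. Mech. 16 (1966).

[MY] M. Michelen, O. Yakir, *Fluctuations in the logarithmic energy for zeros of random polynomials on the sphere*, arXiv:2304.02898.

[NS] F. Nazarov, M. Sodin, *Correlation functions for random complex zeroes: strong clustering and local universality*, Comm. Math. Phys. 310 (2012), 75–98; arXiv:1005.4113.

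[O] L. Onsager, *Electrostatic interaction of molecules*, J. Phys. Chem. 43 (1939).

[ST] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[ZG] X. Zhu, F. Guo, *Higher-order sum rules for zeros of the planar Gaussian entire function*, arXiv:2610.23697.
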